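\documentclass[11pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Photon spheres as order parameters: exact results for the Ay\'{o}n-Beato-Garc\'{i}a AdS black hole and for nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the relation between photon orbits and black hole phase transitions, keeping both photon polarizations of nonlinear electrodynamics. For the Ay\'{o}n-Beato-Garc\'{i}a AdS black hole we prove that each polarization has exactly one photon sphere, and that its radius and minimum impact parameter jump upwards along the entire coexistence curve. The critical exponent is exactly $1/2$, with explicit algebraic amplitudes. At large mass, however, the impact parameter of the extraordinary polarization turns back although no transition occurs. We then treat a general nonlinear electrodynamics, allowing multiple and degenerate photon spheres. Both jumps are again positive, and they obey a sum rule for the latent heat. The impact parameter always has the critical exponent of the entropy. The exponent of the radius, commonly regarded as universal, is not: at a van der Waals critical point it can be $1/2, 1/6, 1/10,\dots$, or the jump can remain finite. Each possibility occurs in a theory that is causal near the exterior fields and has exactly the thermodynamics of the Reissner-Nordstr\"{o}m AdS black hole.
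\end{abstract}

\maketitle

\section{Introduction}

A black hole carries a temperature and an entropy, and these obey the laws of thermodynamics \cite{Bekenstein,BCH}. In anti-de Sitter (AdS) spacetime the cosmological constant supplies a pressure \cite{Kastor}. A charged black hole then has a first-order transition between a small black hole (SBH) and a large black hole (LBH), which ends at a critical point of van der Waals type \cite{KM}.

Wei and Liu \cite{WeiLiu} found that this transition is visible in the circular orbits of light. The photon sphere radius $r_{ps}$ and the minimum impact parameter $u_{ps}$, which sets the size of the shadow, both jump at the transition. The jumps vanish at the critical point with exponent $1/2$. The same behaviour has been reported for rotating \cite{WLW}, Born-Infeld \cite{Xu} and regular \cite{Kumara} black holes, and analytic explanations were offered in Refs.~\cite{ZHJL,ZhangGuo,Optical}. The most general argument known to us is that of You and Yang \cite{YouYang}. They showed that the latent heat forces $r_{ps}$ to jump, with the same exponent as the horizon radius. Their argument concerns geodesics of the spacetime metric, and it assumes both that the orbit is nondegenerate and that the orbit equation has a nonzero derivative with respect to the mass.

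Many of the black holes in this literature are sourced by nonlinear electrodynamics (NLED). There light is birefringent and follows effective metrics \cite{Novello,Obukhov}. Effective-metric orbits have been computed for particular regular black holes \cite{dePaula} and particular AdS black holes \cite{ShadowNLED,LyapBI,Afshar}. Guzm\'{a}n \cite{Guzman} recently showed that causal theories sharing one Reissner-Nordstr\"{o}m (RN) AdS geometry can have quite different photon orbits, including stable ones. It is therefore not clear in advance that the photon sphere of actual light is an order parameter.

The regular black hole of Ay\'{o}n-Beato and Garc\'{i}a (ABG) \cite{ABG} is a demanding example, because its effective metric depends on the mass in a nontrivial way. Hegde \emph{et al.} \cite{Hegde} studied its AdS version using null geodesics of the spacetime metric. Their numerical fits gave the exponents $0.487$ for $\Delta r_{ps}$ and $0.514$ for $\Delta u_{ps}$, and they concluded that both are order parameters with exponent $1/2$.

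Here we prove this conclusion on the whole coexistence curve, extend it to the second polarization, and find where the correspondence fails. We then determine what survives in a general NLED without the two assumptions of Ref.~\cite{YouYang}. The outcome is that the two optical order parameters are not equivalent. The exponent of $\Delta u_{ps}$ is fixed by thermodynamics, whereas that of $\Delta r_{ps}$ is not. We classify the latter exponent and realize every case.

The article is arranged as follows. Section \ref{sec2} derives the phase structure of the ABG-AdS black hole. Section \ref{sec3} treats its two photon spheres and their critical behaviour. Section \ref{sec4} contains the results for general NLED, and Section \ref{sec5} discusses their scope.

\section{Phase structure of the Ay\'{o}n-Beato-Garc\'{i}a AdS Black Hole}
\label{sec2}

We consider the action
\begin{equation}
\frac{1}{16\pi}\int d^4x\sqrt{-g}\,\bigl[R-2\Lambda-4\mathcal L\bigr],\qquad \Lambda=-\frac{3}{\ell^2}=-8\pi P .
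\label{action}
\end{equation}
For a magnetic charge $q$ the invariant $\mathcal F=\frac14F_{\mu\nu}F^{\mu\nu}$ equals $q^2/2r^4$. The ABG-AdS solution is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad
f=1-\frac{2Mr^2}{(r^2+q^2)^{3/2}}+\frac{q^2r^2}{(r^2+q^2)^2}+\frac{r^2}{\ell^2}.
\label{metric}
\end{equation}
We set $q=1$ and write
\begin{equation}
x=r^2,\qquad s=\sqrt{1+x},\qquad w=\frac1{s^2}=\frac{\sqrt{2\mathcal F}}{1+\sqrt{2\mathcal F}},\qquad p=8\pi P,\qquad \tau=4\pi T .
\end{equation}
The Einstein equation $\partial_r(rf)=1-2r^2\mathcal L+pr^2$ gives the Lagrangian\footnote{The last term is printed with the opposite sign in Ref.~\cite{Hegde}. The sign plays no role there, but it matters for the effective metric.}
\begin{equation}
\mathcal L=\tfrac12w^2-2w^3+3Mw^{5/2}.
\label{lagr}
\end{equation}
Since $\mathcal L$ contains $M$, the ensemble has to be specified \cite{MaZhao}. We use that of Ref.~\cite{Hegde}: the regular solutions are compared at fixed $q$, and the entropy is defined by $dM=T\,dS+V\,dP$.

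Let $H(r)$ be the mass of the black hole with horizon radius $r$. Then
\begin{equation}
f=\frac{2r^2}{s^3}\,(H-M),\qquad H=\frac{s^3}{2x}+\frac1{2s}+\frac{s^3}{2\ell^2},\qquad V=\frac{4\pi}{3}s^3,
\end{equation}
and, with $T=\partial_rf/4\pi$ at the horizon,
\begin{equation}
\frac{dH}{ds}=\frac{ps^2+\chi}{2}=T\,\frac{dS}{ds},\qquad
\frac{dS}{ds}=2\pi s\Bigl(\frac sr\Bigr)^3,\qquad
\chi=1-\frac1x-\frac2{x^2}-\frac1{s^2}.
\label{dH}
\end{equation}
The equation of state follows:
\begin{equation}
p=\tau h(x)+p_0(x),\qquad h=\frac{x+1}{x^{3/2}},\qquad p_0=\frac{2-x}{x^2}+\frac1{(x+1)^2}.
\label{eos}
\end{equation}
Along an isotherm $\partial_xp=h_x\,(\tau-\tau_{sp})$, where $h_x<0$ and the spinodal curve is
\begin{equation}
\tau_{sp}=\frac{2Y}{\sqrt x\,(x+1)^3(x+3)},\qquad Y=(x-4)(x+1)^3-2x^3=x^4-3x^3-9x^2-11x-4 .
\end{equation}
Its derivative is $-C(x)/[x^{3/2}(x+1)^4(x+3)^2]$, with
\begin{equation}
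C=x^6-17x^5-66x^4-104x^3-131x^2-63x-12 .
\end{equation}
By Descartes' rule of signs $C$ has exactly one positive root $x_c$, and it is simple. Hence there is exactly one critical point:
\begin{equation}
x_c\approx20.4853,\qquad \tau_c\approx0.27756,\qquad \ell_c\approx11.564,\qquad M_c\approx2.9110 .
\end{equation}
These values agree with Ref.~\cite{Hegde}. The proofs below need only $\ell_c>10$. This follows from $C(20)<0<C(21)$, which gives $\tau_c<0.3$, $h(x_c)<0.235$ and $p_0(x_c)<-0.041$, so that $p_c<0.03$.

The polynomial $Y$ also has a single positive root, and $dp_0/dx=Y/[x^3(x+1)^3]$. Thus $p_0$ falls from $+\infty$ to a negative minimum and then rises to zero. For each $p>0$ there is consequently one extremal radius, beyond which $T>0$ and $H$ increases. Along an isobar $\partial_x\tau$ has the sign of $p-p_{sp}$, where $p_{sp}=\tau_{sp}h+p_0$ and $dp_{sp}/dx=h\,d\tau_{sp}/dx$. The function $p_{sp}$ rises from negative values to $p_c$ and then falls to zero. For $0<P<P_c$ the temperature therefore rises, falls and rises again, and the equal-area law selects exactly one SBH-LBH transition.

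We now derive the bounds needed for the photon orbits. From here to the end of Section \ref{sec3} we assume $\ell\ge10$, which includes all $P\le P_c$. Since $p_0\ge1/9$ for $x\le2$, every outer horizon has $x_h>2$. With $b=s-1/s$ we also have
\[
2H>\sqrt{b^2+4}+\frac1b\ge\frac{3b+8}{5}+\frac1b\ge\frac85+2\sqrt{\frac35}.
\]
Therefore
\begin{equation}
w_h<\tfrac13,\qquad M>1.57 .
\label{basic}
\end{equation}

Next we bound the mass of the coexisting LBH. In Eq.~(\ref{dH}), $\chi$ is increasing and less than one, and $s/r$ is decreasing. For $s_{\rm S}<s<s_{\rm L}$ and $T$ the coexistence temperature, this gives
\begin{equation}
T\frac{dS}{ds}-\frac{dH}{ds}\ \ge\ \frac12\Bigl[(ps_{\rm L}^2+\chi_{\rm L})\frac{s}{s_{\rm L}}-ps^2-\chi_{\rm L}\Bigr]\ >\ \frac12(s_{\rm L}-s)\Bigl(ps-\frac1{s_{\rm L}}\Bigr).
\end{equation}
The left side integrates to zero, because the two phases have equal Gibbs free energy. Integrating the right side yields $s_{\rm L}(s_{\rm L}+2s_{\rm S})<\ell^2$. As $s_{\rm S}>\sqrt3$, we get $s_{\rm L}<\ell-1$, and then
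\begin{equation}
M_{\rm L}=\frac{s_{\rm L}}2+\frac{s_{\rm L}}{2x_{\rm L}}+\frac1{2s_{\rm L}}+\frac{s_{\rm L}^3}{2\ell^2}<s_{\rm L}+1<\ell .
\label{ML}
\end{equation}

Finally we solve the coexistence conditions near the critical point. Put $\epsilon=1-T/T_c$ and
\begin{equation}
\tau_{sp}=\tau_c\bigl[1-\alpha(x-x_c)^2+\dots\bigr],\qquad \alpha=\frac{dC/dx}{4x(x+1)(x+3)Y}\bigg|_{x_c}>0 .
\end{equation}
Equality of the pressures and of the free energies reads
\begin{equation}
\int_{x_{\rm S}}^{x_{\rm L}}h_x(\tau-\tau_{sp})\,dx=0=\int_{x_{\rm S}}^{x_{\rm L}}(V-V_c)\,h_x(\tau-\tau_{sp})\,dx .
\end{equation}
We substitute $x=x_c+\sqrt\epsilon\,\xi$ and divide by $\epsilon^{3/2}$ and $\epsilon^2$ respectively. The equations are then analytic in $(\xi_{\rm S},\xi_{\rm L},\sqrt\epsilon)$. At $\epsilon=0$ they become $\int(\alpha\xi^2-1)\,d\xi=\int\xi(\alpha\xi^2-1)\,d\xi=0$. These are solved by $\xi_{\rm L}=-\xi_{\rm S}=\sqrt{3/\alpha}$, with nonzero Jacobian. They are also invariant under $(\xi_{\rm S},\xi_{\rm L},\sqrt\epsilon)\to(-\xi_{\rm L},-\xi_{\rm S},-\sqrt\epsilon)$.

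By the implicit function theorem, $x_{\rm L}$ and $x_{\rm S}$ are the values of a single analytic function at $\pm\sqrt\epsilon$. The jump of any analytic state function is thus an odd power series in $\sqrt\epsilon$, and the common pressure is even. In particular,
\begin{equation}
M_{\rm L,S}=M_c\pm\tfrac12A_M\sqrt\epsilon+O(\epsilon),\qquad P=P_c+O(\epsilon),
\label{vdw}
\end{equation}
where
\begin{equation}
A_M=\frac{\tau_c}{2}\Bigl(1+\frac1{x_c}\Bigr)^{3/2}\sqrt{\frac3\alpha}\approx9.717 .
\end{equation}

\section{Photon Sphere and Phase Transition}
\label{sec3}

\subsection{Geodesic equations}

In geometrical optics, a photon of energy $E$ and angular momentum $L$ on a spherical NLED background obeys \cite{Novello,Obukhov}
\begin{equation}
-\frac{E^2}{f}+fp_r^2+\eta\,\frac{L^2}{r^2}=0 .
\label{disp}
\end{equation}
For a Lagrangian $\mathcal L(\mathcal F)$ and a magnetic field, the ordinary polarization has $\eta=1$. This is the case studied in Ref.~\cite{Hegde}. The extraordinary polarization has $\eta=1+2\mathcal F\mathcal L_{\mathcal{FF}}/\mathcal L_{\mathcal F}$. The radial equation is
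\begin{equation}
\dot r^2+L^2U-E^2=0,\qquad U=\eta\,U_0,\qquad U_0=\frac f{r^2}.
\end{equation}
Photon spheres are the stationary points of $U$, and $u_{ps}^{-2}$ is the maximum of $U$ outside the horizon.

In this section a prime denotes $\partial_w$ at fixed $M$ and $\ell$, and the exterior is $0<w<w_h$. We define
\begin{equation}
v=\sqrt w,\quad m=Mv,\quad N=1+5w-6w^2,\quad D=1+\tfrac{15}2m-6w,\quad \gamma=\frac1{(1-w)^2}+2w .
\end{equation}
Equation (\ref{lagr}) gives $\mathcal L_{\mathcal F}=(1-w)^3D$. Using $2\mathcal F\partial_{\mathcal F}=w(1-w)\partial_w$, we find
\begin{equation}
U_0=\frac1{\ell^2}+\frac w{1-w}+w^2-2Mw^{3/2},\qquad U_0'=\gamma-3m,\qquad \eta=\frac32-\frac72w-\frac N{2D}
\label{pot}
\end{equation}
for the extraordinary polarization. With $\delta=2wD'/D=1-(1+6w)/D$,
\begin{equation}
w\eta'=-\frac72w-\frac{wN'}{2D}+\frac{N\delta}{4D}.
\label{etap}
\end{equation}
By Eq.~(\ref{basic}), $\frac{15}{2}M>11.7$. The following bounds therefore hold throughout the exterior:
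\begin{equation}
1<N<2,\qquad 0<N'<5,\qquad N<D,\qquad D>1+8v,\qquad 0<\delta<1 .
\label{bounds}
\end{equation}

\subsection{Uniqueness of the photon sphere}

We show that each polarization has exactly one photon sphere outside the horizon, and that it is a nondegenerate maximum of $U$.

Consider first the ordinary polarization. Since $U_0'''=6(1-w)^{-4}+\frac34Mw^{-3/2}>0$,
\begin{equation}
\bigl(U_0'^2-2U_0U_0''\bigr)'=-2U_0U_0'''<0 .
\end{equation}
The bracket is nonnegative at the horizon, so it is positive outside. Hence $(\ln U_0)''<0$ on the whole exterior. As $U_0'(0)=1$ and $U_0(w_h)=0$, there is exactly one stationary point.

For the extraordinary polarization we divide the exterior at $w_1=9/100$. The part $w_1\le w<w_h$ may be empty. If it is not, then $\gamma(w_1)<1.39$ and $3m>1.41$ give $U_0'(w_1)<0$, and the concavity of $\ln U_0$ gives $U_0'<0$ on all of this part. Equations (\ref{etap}) and (\ref{bounds}) give $w\eta'<\frac14-\frac72w<0$ there, and $\eta>\frac13-1/D>0$ because $D>3.4$. Thus $U'<0$, and this part contains no photon sphere.

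On the part $w\le w_1$, where $v\le0.3$, we have
\begin{equation}
D>1+9.9v,\qquad \frac wD<0.031,\qquad \eta>1 .
\label{outer}
\end{equation}
The last bound is equivalent to $(1-7w)D>N$. It holds because $(1-7w)(1+9.9v)-(1+5w)=v(9.9-12v-69.3v^2)>0$. Moreover,
\begin{equation}
w^2D\Bigl(\frac ND\Bigr)''=-12w^2-wN'\delta+\frac{N\delta^2}2+\frac{15Nm}{8D}\ \ge\ \frac{15Nm}{8D}-\frac{49}2w^2 ,
\end{equation}
where we completed the square in $\delta$. Since $D<1+\frac{15}2m$, the right side is positive if $N>98w^2[1+1/(11.7v)]$. This is true, because the latter expression is below $12w$, while $N\ge1+4w>12w$.

Hence $\eta''<0$, and $(\ln U)''<0$ on this part. Now $(\ln U)'\to+\infty$ as $w\to0$, and $(\ln U)'$ is negative at $w_1$ or just outside the horizon, whichever is reached first. The photon sphere is therefore unique and nondegenerate, and it lies at $w<w_1$. We have also shown that $\mathcal L_{\mathcal F}$ and $\eta$ are positive on the whole exterior, so the effective metric is regular there.

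\subsection{Dependence on the mass}

By nondegeneracy, $r_{ps}$ and $u_{ps}$ are analytic functions of $M$ and $\ell$. At the photon sphere define
\begin{equation}
\theta=\frac{w\eta'}\eta=-\frac{wU_0'}{U_0},\qquad
\zeta=\partial_M\ln\eta=\frac{15vN}{4\eta D^2},\qquad
\kappa=\frac12+\frac{wN'}N-\delta .
\end{equation}
For the ordinary polarization we set $\theta=\zeta=0$. We have $\partial_M\ln U=\zeta-2v^3/U_0$ and $w\zeta'=\zeta(\kappa-\theta)$. Differentiating $u_{ps}^{-2}=U$ and $(\ln U)'=0$ along an isobar then gives
\begin{align}
\frac{d\ln u_{ps}}{dM}&=\frac{v^3}{U_0}-\frac\zeta2,
\label{du}\\
\frac{d\ln r_{ps}}{dM}&=\frac{\Gamma}{2w^2(1-w)\,|(\ln U)''|},\qquad \Gamma=(3+2\theta)\frac{v^3}{U_0}+\zeta(\theta-\kappa).
\label{dr}
\end{align}
Both derivatives are positive for the ordinary polarization. For the extraordinary one the terms compete.

Since $U$ is stationary at the photon sphere, we may equally differentiate it at fixed $m$, with $w=m^2/M^2$. This gives a second form of Eq.~(\ref{du}):
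\begin{equation}
\frac{d\ln u_{ps}}{dM}=\frac w{MU}\,(\eta Z-\nu U_0),\qquad Z=\gamma-2m,\qquad \nu=\frac72+\frac{N'}{2D}+\frac{3N}{D^2}<\frac72+\frac{11}{2D}.
\end{equation}
Equation (\ref{pot}) implies $U_0\le\ell^{-2}+wZ$. Using $\eta>1$ and $\ell\ge10$, we see that $u_{ps}$ is increasing whenever $Z>0$ and
\begin{equation}
(1-\nu w)Z>\frac\nu{100}.
\label{crit}
\end{equation}
There are two cases.

\emph{Case $\theta\le0$.} Here $3m\le\gamma$, so $Z>1/3$. By Eq.~(\ref{outer}), $\nu<9$ and $\nu w<1/2$. Condition (\ref{crit}) holds, and Eq.~(\ref{du}) then gives $\zeta<2v^3/U_0$.

Equations (\ref{etap}) and (\ref{outer}) also give $\theta\ge w\eta'>-0.4$. Furthermore $D>(1+5w)(1+6w)$, which implies $\delta>5w/(1+5w)\ge wN'/N$ and hence $\kappa<1/2$. Therefore
\begin{equation}
\Gamma>(3+2\theta)\frac{v^3}{U_0}-\frac{2v^3}{U_0}\Bigl(\frac12-\theta\Bigr)=(2+4\theta)\frac{v^3}{U_0}>0 .
\end{equation}

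\emph{Case $\theta>0$.} Here $3m>\gamma>1$, so $D>\frac72-6w$. By Eq.~(\ref{etap}), $\eta'>0$ requires $14w<N/D$, and so $w(44-84w)<1$. Since $w<w_1$, this forces $w<1/40$. It follows that $D>3.35$, $\delta>0.65$ and $\kappa<\frac12+\frac18-0.65<0$. Hence $\Gamma>0$.

To treat $u_{ps}$ in this case we take $M\le\ell$. Suppose that $Z<1/10$. Then $m>0.45$ and $D>4.2$, so that
\[
w\eta'<\frac{N}{4D}<0.067,\qquad \frac{U_0}{w}\le\frac1{m^2}+Z<5.04 .
\]
The orbit equation $\eta(3m-\gamma)=\eta'U_0$ would have a right side below $0.34$ and a left side above $(\gamma-3Z)/2>0.35$. This is impossible, so $Z\ge1/10$. As $\nu<5.2$ and $\nu w<0.13$, condition (\ref{crit}) holds.

We have proved that, for both polarizations,
\begin{equation}
\frac{dr_{ps}}{dM}>0\quad\text{for all }M,\qquad \frac{du_{ps}}{dM}>0\quad\text{for }M\le\ell .
\label{mono}
\end{equation}
By Eq.~(\ref{ML}), the range $M\le\ell$ contains both coexisting phases and the oscillating part of the isobar between them. The isobars in the $T$-$r_{ps}$ and $T$-$u_{ps}$ planes thus reproduce the van der Waals oscillation, and
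\begin{equation}
\Delta r_{ps}>0,\qquad \Delta u_{ps}>0\qquad\text{for every }0<P<P_c .
\end{equation}

A restriction on the mass is really needed for the extraordinary impact parameter. Let $M\ge\ell$, and write $U_0=\ell^{-2}+w(e-2m)$, where $e=(1-w)^{-1}+w<1.2$ at the photon sphere. If $2m\ge e$, then $U\le\eta/\ell^2<3/(2\ell^2)$. Otherwise $w=m^2/M^2<0.0036$, so $e<1.01$, $D<4.8$ and $\eta<1.4$. In that case
\[
w(e-2m)\le\frac{m^2(1.01-2m)}{\ell^2}<\frac{0.04}{\ell^2},
\]
and again $U<3/(2\ell^2)$.

On the other hand, for large $M$ the point $w=1/M$ lies in the exterior, and there $\eta\to3/2$ and $U_0\to\ell^{-2}$ as $M\to\infty$. Hence
\begin{equation}
u_{ps}>\sqrt{\tfrac23}\,\ell\quad\text{for }M\ge\ell,\qquad \lim_{M\to\infty}u_{ps}=\sqrt{\tfrac23}\,\ell .
\label{fold}
\end{equation}
The extraordinary $u_{ps}$ therefore reaches its maximum at a finite mass $M>\ell$. The $T$-$u_{ps}$ isobar folds back on the stable LBH branch, where nothing happens thermodynamically. Null geodesics of the spacetime metric show no such fold.

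\subsection{Critical behaviour of the photon sphere}

Let $\tilde r_{ps}$ and $\tilde u_{ps}$ be the orbit parameters divided by their critical values. They are analytic state functions, so Section \ref{sec2} gives the convergent expansions
\begin{equation}
\Delta\tilde r_{ps}=A_r\,\epsilon^{1/2}\,[1+O(\epsilon)],\qquad \Delta\tilde u_{ps}=A_u\,\epsilon^{1/2}\,[1+O(\epsilon)],
\end{equation}
with
\begin{equation}
A_r=\frac{A_M\,\Gamma}{2w^2(1-w)\,|(\ln U)''|},\qquad A_u=A_M\Bigl(\frac{v^3}{U_0}-\frac\zeta2\Bigr).
\end{equation}
Here the right sides are evaluated at $M_c$, $\ell_c$ and the unique root of $U'=0$. The amplitudes are algebraic numbers, and they are strictly positive by Eq.~(\ref{mono}). The critical exponent is thus exactly $1/2$ for both polarizations. Rounded values are as follows.\footnote{The prefactors printed in Ref.~\cite{Hegde} are $1.28653$ and $0.430121$. If they are read as the intercepts of the logarithmic fits, they give $3.62$ and $1.54$, which are close to our ordinary amplitudes.}
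\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
Polarization & $r_{psc}/q$ & $u_{psc}/q$ & $A_r$ & $A_u$\\
\hline
Ordinary & 8.18 & 9.04 & 3.82 & 1.42\\
Extraordinary & 8.23 & 7.93 & 3.55 & 1.25\\
\hline
\end{tabular}
\end{center}

\section{Optical Order Parameters in General Nonlinear Electrodynamics}
\label{sec4}

\subsection{Ordering of the phases and the latent heat}

We now consider any family of black holes, at fixed charges, for which
\begin{equation}
f=2a(r)\,[H(r)-M],\qquad H=H_0(r)+\frac{4\pi r^2}{3a(r)}\,P,
\end{equation}
and whose photons obey Eq.~(\ref{disp}). In this section a prime denotes the derivative of a function with respect to its argument. The potential is
\begin{equation}
U=\omega(r)\,[H(r)-M],\qquad \omega=\frac{2a\eta}{r^2}.
\end{equation}
We make three assumptions.
\begin{enumerate}
\item[(i)] The functions $a>0$, $\eta>0$ and $H_0$ are smooth and independent of $M$ and $P$, and $\omega$ and $\eta$ are bounded outside the horizon.
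\item[(ii)] $H'>0$ on and outside the horizon. In other words, the black hole and all larger ones at the same pressure have positive temperature.
\item[(iii)] The supremum of $U$ over the exterior exceeds its upper limit at infinity.
\end{enumerate}
We set $u_{ps}^{-2}=\max U$ and let $r_{ps}$ be any point where the maximum is attained. There may be many photon spheres, and they may be degenerate.

These assumptions hold for both polarizations and all nonextremal black holes of any fixed smooth causal Lagrangian $\mathcal L(\mathcal F,\mathcal G)$ with a Maxwell limit, where $\mathcal G=\frac14F_{\mu\nu}{}^*F^{\mu\nu}$. Indeed, $a=1/r$, and Gauss's law fixes the radial fields, and with them $0<\eta\le1$, as functions of $r$ and the charges alone. This is (i).

Russo and Townsend \cite{RT} proved that causality implies the strong energy condition, which here says that the tangential pressure $p_t$ is nonnegative. The energy density obeys $(r^2\rho)'=-2rp_t\le0$. Hence $2H'=1-8\pi r^2\rho+8\pi Pr^2$ is increasing, and (ii) follows from $T>0$. Finally, $\eta=1+O(r^{-4})$ gives $U=\ell^{-2}+r^{-2}+O(r^{-3})$, which implies (iii).

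The Bardeen and Hayward families also have an $M$-independent $\eta$, since their Lagrangians are proportional to $M$. The extraordinary ABG photon does not, which is why it needed a separate treatment.

Take two black holes at the same pressure with $M_1<M_2$, and let $r_1$ and $r_2$ be maximum points of their potentials $U_1$ and $U_2$. By (ii), $U_2\le0$ between the two horizons, so both maxima can be taken over the exterior of the first black hole. We have $U_1-U_2=\omega\,(M_2-M_1)$. Evaluating this at $r_2$ and at $r_1$ gives
\begin{equation}
\omega(r_2)\,(M_2-M_1)\ \le\ u_{ps,1}^{-2}-u_{ps,2}^{-2}\ \le\ \omega(r_1)\,(M_2-M_1).
\label{sandwich}
\end{equation}
Moreover, the ratio $U_2/U_1=(H-M_2)/(H-M_1)$ has a strictly positive derivative. If $r_2<r_1$, this would give $U_2(r_1)>U_2(r_2)$, contrary to the choice of $r_2$. If $r_2=r_1$, the ratio would be stationary there. Hence $r_1<r_2$. Comparisons of this kind are standard in optimization theory \cite{MS}.

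Both $r_{ps}$ and $u_{ps}$ are thus strictly increasing along an isobar. At a first-order transition $\Delta M=T\Delta S$, so the phase with more entropy has the larger photon sphere and the larger shadow, in both polarizations.

Equation (\ref{sandwich}) also shows that $u_{ps}^{-2}$ is a locally bi-Lipschitz function of $M$. Its derivative is $-\omega(r_{ps})$ wherever the monotonic function $r_{ps}(M)$ is continuous. Integrating along the isobar gives a sum rule for the latent heat,
\begin{equation}
T\Delta S=\int_{u_{\rm S}}^{u_{\rm L}}\frac{r_{ps}^2}{a(r_{ps})\,\eta(r_{ps})}\,\frac{du_{ps}}{u_{ps}^3}.
\label{sumrule}
\end{equation}
For $a=1/r$ and $\eta=1$ it reads $T\Delta S=\int(r_{ps}/u_{ps})^3\,du_{ps}$.

\subsection{Critical exponents}

Let $U_c$ be the potential of the critical black hole. For nearby states,
\begin{equation}
U=U_c-\omega\,(M-M_c)+\frac{8\pi}3\,\eta\,(P-P_c).
\label{pert}
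\end{equation}
By (i) and (iii), the maximum points of $U$ stay in a compact set and accumulate only at maximum points of $U_c$. The values of $\omega$ in Eq.~(\ref{sandwich}) therefore stay between two positive constants, and so does $\Delta u_{ps}/\Delta S$. Hence \emph{the jump of the impact parameter has the exponent of the entropy jump at every critical point.}

Now take a van der Waals critical point, so that Eq.~(\ref{vdw}) holds with some $A_M>0$. Let $r_-\le r_+$ be the smallest and largest maximum points of $U_c$, and let $r_{\rm L}$ be the photon sphere of the LBH. We have $U(r_{\rm L})\ge U(r_+)$ and $U_c(r_{\rm L})\le U_c(r_+)$. Equation (\ref{pert}) then gives
\[
\omega(r_{\rm L})\le\omega(r_+)+O(\sqrt\epsilon).
\]
On the set of maximum points of $U_c$, the function $\omega=u_{psc}^{-2}/(H-M_c)$ is strictly decreasing. Hence $r_{\rm L}\to r_+$, and in the same way the photon sphere of the SBH tends to $r_-$. Evaluating Eq.~(\ref{pert}) at these radii and at $r_\pm$ bounds $\max U$ on both sides, with the result
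\begin{equation}
\Delta u_{ps}=\tfrac14A_M\,u_{psc}^3\,\bigl[\omega(r_+)+\omega(r_-)\bigr]\,\epsilon^{1/2}+o(\epsilon^{1/2}).
\label{ugen}
\end{equation}

The radius behaves differently. If $r_-<r_+$, its jump does not close:
\begin{equation}
\Delta r_{ps}\to r_+-r_->0 .
\label{gap}
\end{equation}
Suppose instead that $r_-=r_+=r_*$, and that $U_c=u_{psc}^{-2}-\lambda(r-r_*)^{2j}+\dots$ with $\lambda>0$ and $j\ge1$. The condition $U'=0$ becomes
\begin{equation}
-2j\lambda\,(r_{ps}-r_*)^{2j-1}\,[1+o(1)]=\omega'(r_{ps})\,(M-M_c)+O(\epsilon).
\end{equation}
Here $\omega'(r_*)=-\omega H'/(H-M_c)$, which is strictly negative by (ii). Therefore
\begin{equation}
\Delta r_{ps}=2\left(\frac{|\omega'(r_*)|\,A_M}{4j\lambda}\right)^{\frac1{2j-1}}\epsilon^{\frac1{4j-2}}\,[1+o(1)] .
\label{rgen}
\end{equation}
When $U_c$ is analytic in $r$, Eqs.~(\ref{gap}) and (\ref{rgen}) exhaust the possibilities. The familiar exponent $1/2$ is the case $j=1$.

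\subsection{Causal theories with anomalous exponents}

It remains to show that the other cases occur. In the action (\ref{action}) we take
\begin{equation}
\mathcal L=\mathcal F-\frac{\mathcal G^2}{2K(2\mathcal F)},
\label{model}
\end{equation}
with $K$ smooth, positive and concave. This is a magnetic counterpart of a construction of Guzm\'{a}n \cite{Guzman}. He used a concave denominator to alter the optics of the equal-charge dyonic RN-AdS black hole while keeping its metric fixed.

On a purely magnetic field $\mathcal G=0$, and $\mathcal L$ agrees with the Maxwell Lagrangian to first order. The magnetic RN-AdS black holes are therefore exact solutions, with unchanged thermodynamics. For $q=1$ they have a van der Waals critical point at $r_h=\sqrt6$, $\ell_c=6$ and $M_c=4/\sqrt6$ \cite{KM}.

The causality conditions for NLED \cite{SPL,RT} are as follows. In a frame where the electric and magnetic fields $\mathcal E$ and $\mathcal B$ are parallel, with $\mathcal G=-\mathcal E\mathcal B$, the function $-\mathcal L$ must be convex in $(\mathcal F,\mathcal G)$, and
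\begin{equation}
\mathcal L_{\mathcal F}>0,\qquad \mathcal L_{\mathcal F}+\mathcal B^2\mathcal L_{\mathcal{FF}}-2\mathcal{EB}\,\mathcal L_{\mathcal{FG}}+\mathcal E^2\mathcal L_{\mathcal{GG}}>0 .
\end{equation}
Convexity holds because $\mathcal G^2/K$ is convex in $(\mathcal G,K)$ and nonincreasing in $K$, while $K$ is concave. Both inequalities read $1>0$ at $\mathcal E=0$. The theory is thus causal on an open neighbourhood of the fields present outside the horizon.

For small disturbances, the only effect of the $\mathcal G^2$ term is a permittivity $1+y/K(y)$ along the magnetic field, where $y=\mathcal B^2=r^{-4}$. The extraordinary polarization therefore has $1/\eta=1+y/K$. For any constant $c$, put $U_*=\ell_c^{-2}+c$. Then
\begin{equation}
U_c-U_*=\eta\left[W-c-\frac{U_*\,y}{K(y)}\right],\qquad W=\frac1{r^2}-\frac{2M_c}{r^3}+\frac1{r^4}.
\label{design}
\end{equation}

We first obtain the exponent $1/6$ from a linear function $K=k_0+k_1y$, for which the Lagrangian is rational. With $\sigma=U_*/k_0$ and $\beta=k_1/k_0$, the bracket in Eq.~(\ref{design}) is $\Psi-c$, where
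\begin{equation}
\Psi=W-\frac\sigma{r^4+\beta},\qquad \Psi'=-\frac{2Q}{r^5}+\frac{4\sigma r^3}{(r^4+\beta)^2},\qquad Q=r^2-2\sqrt6\,r+2 .
\end{equation}
For $\sigma,\beta>0$ we have $\Psi'>0$ on $\sqrt6\le r\le\sqrt6+2$, where $Q\le0$. For larger $r$, put $z=r^4$ and $\Xi(z)=z/\sqrt Q$. Then $\Psi'$ is a positive multiple of $\Xi-(z+\beta)/\sqrt{2\sigma}$. Writing $r=\sqrt6\,\varrho$, direct differentiation gives
\begin{equation}
\frac{d^2\Xi}{dz^2}=-\frac{\sqrt6}{8r^3Q^{5/2}}\,\bigl(9\varrho^3-33\varrho^2+27\varrho-5\bigr).
\end{equation}
The cubic takes the values $-5,\ \frac23,\ -2,\ -11,\ 22$ at $\varrho=0,\ \frac13,\ 1,\ 2,\ 3$. It therefore has exactly one root above $1$, which is simple and lies in $(2,3)$. Call the corresponding radius $r_*$. The function $\Xi$ is convex before $r_*$ and concave after it.

We choose $(z+\beta)/\sqrt{2\sigma}$ to be the tangent to $\Xi$ at this inflection point. Its slope is positive, because $\Xi$ is concave beyond $r_*$ and tends to infinity. Its intercept is positive, because $\Xi/z$ is decreasing. Thus $\sigma,\beta>0$, and $\Psi'$ changes sign exactly once, through a zero of third order. So $\Psi$ has a unique maximum, which is of fourth order. Its value $c_*=\Psi(r_*)$ is positive, since $\Psi$ then decreases to zero.

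We set $c=c_*$, $k_0=U_*/\sigma$ and $k_1=\beta k_0$, which gives
\begin{equation}
r_*\approx6.349,\qquad k_0\approx1.17\times10^{-3},\qquad k_1\approx2.35 .
\end{equation}
By Eq.~(\ref{design}), $U_c$ has a unique maximum with $j=2$. For the extraordinary polarization of this theory,
\begin{equation}
\Delta r_{ps}\propto(1-T/T_c)^{1/6},\qquad \Delta u_{ps}\propto(1-T/T_c)^{1/2}.
\end{equation}

The remaining cases follow by deforming this example. Near $y_*=r_*^{-4}$ define $K_c(y)=U_*y/(W-c)$, so that the bracket in Eq.~(\ref{design}) is a positive multiple of $K-K_c$. At $c=c_*$, the function $K_c$ lies above the line $k_0+k_1y$ and touches it to fourth order. We can therefore fix a small closed interval $I$ around $y_*$ on which $K_{c_*}''>0$ except at $y_*$. Also,
\[
\frac{\partial}{\partial c}\,\frac{K_c}{U_*}=\frac{K_c^2}{U_*^2\,y},
\]
and at $(c_*,y_*)$ the second $y$-derivative of the right side is $2k_0^2/(U_*^2y_*^3)>0$. For $c$ slightly below $c_*$, it follows that $K_c''(y_*)<0$, while $K_c''$ remains positive at the ends of $I$. In addition, $\min(K_c'',0)\to0$ uniformly on $I$ as $c\to c_*$.

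Given $j\ge2$, a partition of unity provides a smooth function $g$, supported in $I$, such that
\begin{equation}
g\le\min(K_c'',0)\ \text{ on }I,\qquad g=K_c''-(y-y_*)^{2j-2}\ \text{ near }y_*,
\label{gdef}
\end{equation}
and such that $\sup|g|\to0$ as $c\to c_*$. Define $K$ by $K''=g$, with the same value and slope as $K_c$ at $y_*$. Then $K$ is concave. On $I$, the difference $K_c-K$ is convex and vanishes only at $y_*$, to order exactly $2j$.

As $c\to c_*$, the function $K$ and its slope converge to those of the line. For $c$ close enough to $c_*$, therefore, $K$ is positive, and the bracket in Eq.~(\ref{design}) stays strictly negative on the rest of the compact exterior range $0\le y\le1/36$. This realizes the exponent $1/(4j-2)$. If the second condition in Eq.~(\ref{gdef}) is replaced by $g=K_c''$ near $y_*$, the maximum of $U_c$ is attained on an interval, which realizes Eq.~(\ref{gap}).

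\section{Discussions}
\label{sec5}

For the ABG-AdS black hole, we have proved that the photon sphere radius and the minimum impact parameter are order parameters on the entire coexistence curve. This holds for both polarizations, with exponent exactly $1/2$ and explicit amplitudes. The extraordinary polarization is not a small correction to the metric geodesics. Its critical impact parameter is smaller by about twelve per cent, and its $T$-$u_{ps}$ isobar folds back in the stable LBH phase. These statements refer to the ensemble of Ref.~\cite{Hegde}, in which the Lagrangian varies with the mass. They are results in geometrical optics and imply nothing about dynamical stability. Indeed, Eq.~(\ref{outer}) shows that the extraordinary ABG photon is superluminal at its photon sphere.

For a fixed causal NLED, the direction of both jumps and the sum rule (\ref{sumrule}) require no assumption on the number or degeneracy of the orbits. The condition on the mass derivative assumed in Ref.~\cite{YouYang} turns out to be automatic in this class, since $\omega'<0$ at the photon sphere. The nondegeneracy condition, in contrast, cannot be removed. Black holes with identical metrics and identical phase diagrams at fixed magnetic charge can have any of the exponents $1/2,1/6,1/10,\dots$ for $\Delta r_{ps}$, or a jump that survives at the critical point.

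The anomalous cases require the couplings to be tuned to the charge, and we have established their causality only near the exterior fields. The impact parameter keeps the thermodynamic exponent in all of them, so it is the more reliable of the two optical order parameters. Whether this remains true in the presence of scalar hair, where the metric is no longer linear in the mass, is left open.

\end{document}
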